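\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\M}{\mathbb M}
\newcommand{\bA}{\mathbb A}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Evolving genealogies under rough selection and competition:\\ a threshold for pathwise uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a continuous state branching population with a Polish type space and mutation, whose birth and death rates depend on the population size and on the entire marked genealogy. Suppose that the rates are Lipschitz in the size and in the genealogical distances, and Dini continuous in total variation. We show that the lookdown equations for size, types and genealogy then have a strong solution, which is unique even among non-adapted solutions. If the mean growth rate is H\"older continuous, any modulus $o(1/\log(1/\delta))$ suffices. This is optimal: we construct a two-type model with modulus $O(1/\log(1/\delta))$ and mean growth rate zero that has two solutions driven by the same noise. The martingale problem for the symmetrized genealogy is well-posed for all locally bounded measurable rates.
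\end{abstract}

\section{Introduction}

This paper asks for which interactions the size, the types and the genealogy of a large branching population can be constructed pathwise from the noise of the lookdown model. An individual may have its fecundity and death rate influenced by its own type, by the other types present, and by how closely it is related to their carriers.

Donnelly and Kurtz constructed lookdown systems for selection at constant size \cite{DKa} and for neutral populations of varying size \cite{DKb}. Blancas, Gufler, Kliem, Tran and Wakolbinger \cite{BGKTW} combined the two settings and included the genealogical distances. For two types, with a constant selective advantage and bilinear competition, they obtain a unique strong solution (their Theorems 2.2 and 2.4) and a well-posed stopped martingale problem (their Theorem 2.6). Their Section 6 sketches, without proof, a model with a compact group of types and mutation. The uniqueness arguments of \cite{DKa,BGKTW} are of Gronwall type and use that the rates are Lipschitz in the type frequencies.

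Theorem \ref{strong} covers arbitrary Polish type spaces, mutation, and rates that depend on the genealogy. It replaces the Lipschitz condition on the frequencies by a logarithmic modulus of continuity. Uniqueness holds path by path, in the sense of Davie \cite{Davie}. In view of the theorems of Zvonkin and Veretennikov \cite{Zv,Ve}, one might hope that no continuity is needed at all. Theorem \ref{counter} shows that this is false, already for two types, and that the logarithmic threshold is the right one. For the law of the symmetrized process, on the other hand, measurability is enough (Theorem \ref{mp}).

Here is the heuristic behind the threshold. The fraction $D$ of the population on which two solutions disagree is fed at rate $\omega(D)$, where $\omega$ is the modulus of the rates. It is also subject to genetic drift, so it resembles a solution of $dD=\omega(D)\,ds+\sqrt D\,dB$. Such a diffusion can leave $0$ when $\omega(\delta)$ is a large multiple of $1/\log(1/\delta)$. This one-dimensional effect is known from the non-uniqueness example of Athreya, Barlow, Bass and Perkins \cite{ABBP}. An arbitrary solution of the lookdown equations need not be exchangeable, so it is not clear that its $D$ is even a semimartingale. In Section \ref{secstrong} we therefore enclose all solutions in a decreasing sequence of exchangeable bounds.

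Several tools are borrowed. The Picard iteration is that of \cite{DKa,BGKTW}, and the enclosure is in the spirit of bounding chains \cite{Huber}. Parents are sampled from the neutral lookdown space as in \cite{Gu,BGKTW}, and potential ancestors are traced as in \cite{KN}. Our relabelling lemma is a version of the permutation arguments in \cite{DKb,Gu}. Section \ref{secmp} uses Dawson's Girsanov transform \cite{Dawson}, which was carried over to genealogies at constant size in \cite{DGP12}; for the neutral process see \cite{DG}. In Section \ref{seccounter} we obtain two solutions as limits of approximations that stay apart, as in \cite{Barlow,Chen}.

Other lookdown models with interaction are treated in \cite{EK} through martingale problems, and in \cite{GOS} for frequency-dependent selection admitting a moment dual. Existence of tree-valued processes with competition and trait-dependent branching is shown in \cite{KW}. Li \cite{Li} solves excursion-driven equations for the total mass under Yamada--Watanabe type conditions. For recent work on rough drifts in other equations see \cite{HR,KT}.

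\section{Model and main results}

\subsection{Genealogies and interactions}

Let $\I$ be a Polish space of types. A \emph{population} $P=(\tau,m,r,g)$ consists of a standard probability space $(\tau,m)$, a measurable separable semi-ultrametric $r$, and a measurable map $g:\tau\to\I$. Its \emph{marked genealogy} is the law of $((r(x_i,x_j))_{i,j},(g(x_i))_i)$ for an $m$-i.i.d.\ sequence $(x_i)$. The set $\M$ of marked genealogies is Polish in the weak topology \cite{DGP11}.

In a population $P$ of size $v>0$, an individual $x\in\tau$ has an additional birth rate $b(v,P,x)\ge0$ and an additional death rate $d(v,P,x)\ge0$. We assume throughout that these are measurable functions of $v$ and of the law of the array belonging to $(x,x_1,x_2,\dots)$, and that they are bounded for $v$ in compact subsets of $(0,\infty)$. The \emph{mean growth rate} is
\[F(v,P)=\int(b-d)(v,P,x)\,m(dx).\]
Types mutate at rate $a\ge0$ according to a probability kernel $\ell$. We fix a measurable $\kappa:\I\times[0,1)\to\I$ such that $\kappa(h,\cdot)$ maps Lebesgue measure to $\ell(h,\cdot)$.

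\begin{definition}\label{defmod}
A \emph{modulus} is a continuous nondecreasing function $\omega$ on $[0,1]$ with $\omega(0)=0$ and $\omega(\delta)\ge\delta$. We say that $b$ \emph{has modulus} $\omega$ if for every $M>1$ there is $K<\infty$ with the following property. Let $P=(\tau,m,r,g)$, $P'=(\tau,m,r',g')$ and $J\subset\tau$ satisfy $m(J)\ge1-\delta$, $g=g'$ on $J$, and $|r-r'|\le\eta$ on $J\times J$. Then
\[|b(v,P,x)-b(v',P',x)|\le K\big(\omega(\delta)+\eta+|v-v'|\big),\qquad x\in J,\quad v,v'\in[1/M,M].\]
The same terminology applies to $d$ and $F$.
\end{definition}

For instance, let $b_0$ and $c$ be nonnegative, bounded and measurable, with $c$ uniformly Lipschitz in its third argument. Then
\[b=b_0(g(x)),\qquad d=v\int c\big(g(x),g(y),r(x,y)\big)\,m(dy)\]
have modulus $\omega(\delta)=\delta$. This includes the model of \cite{BGKTW} and the one sketched in their Section~6.

\subsection{The lookdown equations}

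Fix $v_0>0$ and $\chi_0\in\M$. The \emph{noise} consists of the following independent ingredients:
\begin{itemize}
\item[(I0)] an initial marked distance matrix $X_0=(R_0,G_0)$ with law $\chi_0$;
\item[(I1)] a standard Brownian motion $\cW$;
\item[(I2)] rate one Poisson processes $\cL_{ij}$, $1\le i<j$;
\item[(I3)] a Poisson process $\cK$ on $\R_+\times\N\times\R_+\times[0,1)\times\{\mathsf b,\mathsf d,\mathsf m\}$, whose intensity is the product of Lebesgue and counting measures.
\end{itemize}
Here $\N=\{1,2,\dots\}$. By an \emph{atom} we always mean a point $\gamma=(s,j,z,w,\cdot)$ of $\cK$. Its coordinates are its time, level, height, seed and kind.

\paragraph{Neutral lines.}
At a point $s$ of $\cL_{ij}$, level $l$ descends from level $\vartheta_{ij}(l)$ at time $s-$. Here $\vartheta_{ij}(l)$ equals $l$, $i$ or $l-1$ according as $l<j$, $l=j$ or $l>j$. Let $\alpha_u^s(j)\le j$ be the resulting ancestor at time $u\le s$ of level $j$ at time $s$. A \emph{line} ending at $s$ is a map $\theta:[0,s)\to\N$ with $\theta(u)=\alpha_u^{u'}(\theta(u'))$ for $u<u'<s$. It \emph{carries} the atoms $(u,i,\dots)$ with $\theta(u)=i$. Each level $j$ defines a line $\theta_{s,j}(u)=\alpha_u^{s-}(j)$.

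Each seed also defines a line. For $u<s$ the map $\alpha_u^s$ has finite range, and the set $\{j:\alpha_u^s(j)=i\}$ has an asymptotic density $q_{u,s}(i)$; see Lemma \ref{neutral}. Put $s_k=(1-2^{-k})s$. Cut $[0,1)$ into intervals of lengths $q_{s_0,s}(i)$. Inductively, cut the interval of $i$ at stage $k$ into intervals of lengths $q_{s_{k+1},s}(j)$, where $\alpha_{s_k}^{s_{k+1}}(j)=i$. At each stage arrange the pieces by decreasing length, breaking ties by level. Then $w\in[0,1)$ selects a level at every time $s_k$, and hence a line $\theta_{s,w}$. By construction,
\begin{equation}\label{seed}
\mathrm{Leb}\{w:\theta_{s,w}(u)=i\}=q_{u,s}(i).
\end{equation}
We call $\theta_{s,j}$ and $\theta_{s,w}$ the \emph{own line} and the \emph{parent line} of $(s,j,z,w,\cdot)$.

\paragraph{Update rules.}
Let $\zeta$ be a positive continuous path, and let $\cA$ be a set of atoms whose heights are bounded on bounded time intervals. The atoms in $\cA$ are called \emph{active}. For a path $X_s=(R_s,G_s)$ of marked distance matrices on $\N$, and $x,x'\in[0,1)\cup\N$, put
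\[g_s(x)=\lim_{u\uparrow s}G_u(\theta_{s,x}(u)),\qquad r_s(x,x')=\lim_{u\uparrow s}R_u(\theta_{s,x}(u),\theta_{s,x'}(u)).\]
Starting from $X_0$, the path $X$ obeys the following rules.
\begin{itemize}
\item[(U1)] Between events, types are constant and $R_s(i,j)$, $i\ne j$, grows at speed $2\zeta_s$.
\item[(U2)] At a point $s$ of $\cL_{ij}$, $G_s(l)=G_{s-}(\vartheta_{ij}(l))$ and $R_s(l,l')=R_{s-}(\vartheta_{ij}(l),\vartheta_{ij}(l'))$.
\item[(U3)] At an active atom $(s,j,z,w,\cdot)$ of kind $\mathsf b$ or $\mathsf d$, level $j$ is overwritten: $G_s(j)=g_s(w)$ and $R_s(j,l)=r_s(w,l)$ for $l\ne j$.
\item[(U4)] At an active atom $(s,j,z,w,\mathsf m)$, $G_s(j)=\kappa(G_{s-}(j),w)$.
\end{itemize}
By Lemma \ref{pop} these rules determine $X$. After discarding a null set of seeds, they also determine a population $P_s=([0,1)\cup\N,\mathrm{Leb},r_s,g_s)$ for every $s>0$. We write $Y_s$ for its marked genealogy, and $Y_0=\chi_0$.

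\paragraph{The equations.}
The \emph{threshold} of $\gamma=(s,j,z,w,\cdot)$ is
\[\Theta(\gamma)=\zeta_s\,b(\zeta_s,P_s,w),\qquad \zeta_s\,d(\zeta_s,P_s,j),\qquad a\zeta_s\]
for the kinds $\mathsf b$, $\mathsf d$, $\mathsf m$, respectively. For a given realization of the noise, $(\cA,\zeta)$ is a \emph{solution} on $[0,T]$ if on this interval
\begin{equation}\label{sys}
\cA=\{\gamma:z\le\Theta(\gamma)\},\qquad
\zeta_s=v_0\exp\Big(\cW_s-\frac s2+\int_0^s\zeta_uF(\zeta_u,P_u)\,du\Big).
\end{equation}
The second equation is the integrated form of $d\zeta=\zeta^2F\,ds+\zeta\,d\cW$. The original time scale is $t(s)=\int_0^s\zeta_u\,du$.

For the rates of \cite{BGKTW}, this is their system written as update rules, with one difference in the use of the noise. There, a parent is drawn from the fecundity-biased population by an unspecified measurable map. Here, a parent is proposed by an explicit map and accepted according to its fecundity. The jump rates are the same. Our pathwise statements refer to this explicit choice.

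\subsection{Strong solutions}

Let $\sigma_M$ be the exit time of $\zeta$ from $(1/M,M)$, and let $\sigma=\lim_M\sigma_M$.

\begin{theorem}\label{strong}
Let $b$ and $d$ have modulus $\omega$. Assume one of the following:
\begin{itemize}
\item[(i)] $\int_0^1\omega(\delta)\,\delta^{-1}d\delta<\infty$;
\item[(ii)] $\omega(\delta)\log(1/\delta)\to0$ as $\delta\to0$, and $F$ has modulus $\delta^\beta$ for some $\beta\in(0,1]$.
\end{itemize}
Then \eqref{sys} has a solution on $[0,\sigma)$ that is adapted to the noise. On a single event of probability one, every solution on any interval $[0,T]$, adapted or not, is a restriction of this one. Almost surely, $(\zeta,Y)$ is continuous, and the type distribution $\lim_n\frac1n\sum_{j\le n}\delta_{G_s(j)}$ exists for all $s<\sigma$ and is continuous in $s$.
\end{theorem}

To see that this is sharp, take $\I=\{0,1\}$ and write $p$ for the frequency of type $1$. For a positive function $f$ on $[0,1]$, consider
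\begin{equation}\label{soft}
b=f(p)\,g(x),\qquad d=p\,f(p),\qquad a=0,\qquad v_0=1,\qquad p_0=\tfrac12,\qquad R_0=0.
\end{equation}
This is frequency-dependent selection with $F\equiv0$.

\begin{theorem}\label{counter}
There is a positive function $f$ with $|f(p)-f(p')|\le K/\log(e/|p-p'|)$ for which pathwise uniqueness fails in the model \eqref{soft}. More precisely, there is a filtered probability space, on which $\cW$ is Brownian and $\cL,\cK$ are Poisson with respect to the filtration, that carries two adapted solutions on $[0,\infty)$. With probability at least $1/2$, their frequency processes differ.
\end{theorem}

Thus $o$ cannot be replaced by $O$ in (ii). Moreover, pathwise uniqueness holds for all models with a modulus of order $(\log(1/\delta))^{-\alpha}$ if and only if $\alpha>1$.

\subsection{The martingale problem for the symmetrized genealogy}

Let $\varphi$ be a bounded continuous function of the distances and types of $n\ge1$ individuals, with bounded continuous derivatives $\partial_{ij}\varphi$ in the distances. Write $\langle\cdot\rangle$ for the average over an i.i.d.\ sample $x_1,\dots,x_n$ from a population $P$ with genealogy $\chi$. For $\Phi(v,\chi)=v^n\langle\varphi\rangle$ define
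\[\bA\Phi=v^n\Big\langle 2\sum_{i<j}\partial_{ij}\varphi+a\sum_i(\ell_i\varphi-\varphi)+\varphi\sum_i(b-d)(v,P,x_i)\Big\rangle+v^{n-1}\sum_{i<j}\langle\varphi^{j\leftarrow i}\rangle .\]
Here $\ell_i$ acts on the $i$-th type, and $\varphi^{j\leftarrow i}$ is $\varphi$ evaluated with $x_j$ replaced by $x_i$.

\begin{theorem}\label{mp}
Let $b,d$ be merely measurable and locally bounded as above, and let $v_0\in(1/M,M)$. Up to equality in law, there is exactly one continuous $(0,\infty)\times\M$-valued process $(\xi,\hat Y)$, started in $(v_0,\chi_0)$ and stopped at the exit time $\tau_M$ of $\xi$ from $(1/M,M)$, such that
\[\Phi(\xi_t,\hat Y_t)-\int_0^{t\wedge\tau_M}\bA\Phi(\xi_u,\hat Y_u)\,du\]
is a martingale for every $\Phi$ as above. Under the assumptions of Theorem \ref{strong}, this process is given by $(\xi_{t(s)},\hat Y_{t(s)})=(\zeta_s,Y_s)$, $s\le\sigma_M$.
\end{theorem}

\section{Building blocks from the neutral model}

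We use two facts from \cite{DKb}; see in particular Theorem 3.2 there, and also \cite[Theorem 3.1]{Gu}.
\begin{itemize}
\item[(N1)] For fixed $s$, the partitions of $\N$ induced by $\alpha^s_{s-u}$, $0\le u\le s$, form Kingman's coalescent. In particular, for fixed $u>0$ there are a.s.\ finitely many blocks, with distinct frequencies.
\item[(N2)] Give the levels i.i.d.\ types from a Polish space at a fixed time, transport them by (U2), and let them mutate independently at a constant rate. Then a.s.\ the empirical measures of the first $n$ levels converge weakly at all times, and the limit is a continuous Fleming--Viot process.
\end{itemize}

Given a height bound $C$, a \emph{predecessor} of $\gamma$ is an atom of height at most $C$ that is carried by the own line or the parent line of $\gamma$.

\begin{lemma}\label{neutral}
Almost surely, the following hold for all $C,T<\infty$.
\begin{itemize}
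\item[(a)] For all $u<s$ the map $\alpha_u^s$ has finite range, and $q_{u,s}(i)$ exists and is continuous in $s\in(u,\infty)$.
\item[(b)] There is a function $\rho(\eps)\to0$, $\eps\to0$, with the following property. For every $s\le T$, the levels and the seeds whose line at $s$ carries an atom of height at most $C$ during $(s-\eps,s)$ have upper density, respectively Lebesgue measure, at most $\rho(\eps)$.
\item[(c)] Every atom has finitely many iterated predecessors.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For rational $u$, apply (N1), and apply (N2) to i.i.d.\ uniform types. For general $u$, use $\alpha_u^s=\alpha_u^{u'}\circ\alpha_{u'}^s$ with $u'\in(u,s)$ rational.

(b) Fix $u$. Let $B_{u,s}$ be the density of the levels at time $s$ whose line has met an atom of height at most $C$ since time $u$. By (N2), $B_{u,\cdot}$ is a Wright--Fisher diffusion with drift $3C(1-B)$, started in $0$. It is a submartingale with $\E B_{u,u+2\eps}^2=O(\eps^2)$. By Doob's inequality,
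\[\E\max_{u\in\eps\mathbb Z\cap[0,T]}\ \sup_{u\le s\le u+2\eps}B_{u,s}^2=O(\eps).\]
Summing over $\eps=2^{-k}$ proves the claim for levels. For $u<s$, whether a line carries an atom in $(s-\eps,u]$ depends only on its position at time $u$. Hence \eqref{seed} transfers the bound to seeds as $u\uparrow s$.

(c) Given $\cL$, the two lines of an atom are determined by its own coordinates. Consider chains $\gamma_0,\dots,\gamma_n$ of atoms of height at most $C$, in which $\gamma_0$ lies on a fixed level before time $T$ and each $\gamma_{i+1}$ is a predecessor of $\gamma_i$. By the Mecke formula, their expected number is at most $3CT(6CT)^n/n!$. This is summable in $n$.
\end{proof}

A line stays below $\theta(u)$ before time $u$. So the line of every level, and by (b) the line of almost every seed, carries finitely many atoms of height at most $C$. The remaining seeds are the ones we discard. By (c), the seed of an atom is never among them.

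\begin{lemma}\label{pop}
Almost surely, for every pair $(\cA,\zeta)$ the rules (U1)--(U4) determine a unique path $X$, and the following hold.
\begin{itemize}
\item[(a)] For $s>0$, the array of $k$ levels drawn uniformly from $\{1,\dots,n\}$ at time $s-$ converges in law, as $n\to\infty$, to that of $k$ points drawn from $P_s$. This holds jointly with any finitely many fixed levels. Without fixed levels, it also holds at time $s$.
\item[(b)] $Y$ is continuous on $[0,\infty)$.
\item[(c)] Let $\I$ be finite. As $\cA$ ranges over the subsets of a set of atoms of locally bounded height, with the product topology, the type frequencies depend continuously on $\cA$, locally uniformly in time.
\end{itemize}
\end{lemma}

\begin{proof}
Follow a line backwards, and switch to the parent line at each active atom of kind $\mathsf b$ or $\mathsf d$. By Lemma \ref{neutral}(c) there are finitely many switches. We call the result the \emph{selective lineage}. Define the type by applying the active mutations along this lineage to the type of its initial individual. Define the distance of two lineages at time $s$ as $2(t(s)-t(u))$ if they merge at time $u$, and otherwise as $2t(s)$ plus the $R_0$-distance of their initial individuals. This path obeys (U1)--(U4). By induction on the number of iterated predecessors, no other path does.

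Let $s-\eps\le u<s$. Outside a fraction $\rho(\eps)$, levels and seeds at time $s$ have the type of their neutral ancestor at time $u$. Their mutual distances are within $2(t(s)-t(u))$ of those of the ancestors. Each fixed level at time $s-$ has these properties once $\eps$ is small. By \eqref{seed}, both levels and seeds are therefore approximated by the same finite space of ancestors, with weights $q_{u,s}(i)$. These weights are continuous in $s$. Also, $X_s$ differs from $X_{s-}$ by at most one inserted or altered individual. This proves (a), and (b) on $(0,\infty)$. For continuity at $0$, take $u=0$ and apply (N2) with a marked metric space representing $\chi_0$ as the type space.

For (c), choose $u\in\eps\mathbb Z$ with $\eps\le s-u<2\eps$, or $u=0$ if $s<\eps$. Up to an error $\rho(2\eps)$, the frequencies on $[0,T]$ are then determined by $G_0$, $\cL$, and the types of finitely many individuals. These types depend on the status of finitely many atoms.
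\end{proof}

The approximation used only that types change along lines at atoms of bounded height. The statements about types thus apply to any type process with this property, for instance to a pair of type processes.

\begin{lemma}\label{relabel}
Fix $T>0$ and a permutation $\pi$ of $\{1,\dots,n\}$. There are permutations $\pi_s$, $s\le T$, of $\{1,\dots,n\}$, with $\pi_T=\pi$, and a transformation of the noise on $[0,T]$ that fixes $\cW$ and preserves the law. Almost surely, $(s,j)\mapsto(s,\pi_s(j))$ maps the initial configuration, lines, atoms and parent lines to those of the transformed noise.
\end{lemma}

\begin{proof}
Extend permutations by the identity, and work backwards from time $T$. Move a point $s$ of $\cL_{ij}$ to the pair $\{i',j'\}=\{\pi_s(i),\pi_s(j)\}$, $i'<j'$. Define $\pi_{s-}$ by
\[\pi_{s-}\circ\vartheta_{ij}=\vartheta_{i'j'}\circ\pi_s.\]
This defines a permutation, because $\vartheta_{ij}$ and $\vartheta_{i'j'}\circ\pi_s$ are surjections that identify exactly $i$ and $j$. It fixes all levels above $n$, and it equals $\pi_s$ if $j>n$. So there are finitely many changes. Move each atom at $(s,j)$ to $(s,\pi_s(j))$, and relabel $X_0$ by $\pi_0$.

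The permutation $\pi_s$ depends only on $\cL$ during $(s,T]$. In reversed time we have thus relabelled $\cL$ predictably by bijections that preserve its intensity, so its law is unchanged. Given $\cL$, the joint law of $\cW$, $\cK$ and $X_0$ is unchanged as well. Lines are mapped to lines by construction, and densities are preserved. By (N1) and the independence of $\cK$ and $\cL$, a.s.\ there are no ties at the times of atoms. Hence parent lines are mapped to parent lines.
\end{proof}

Call an object \emph{label-free} if it is built from the noise by rules that commute with these maps. Let $Z$ be an adapted label-free process of types or marked distance matrices as in Lemma \ref{pop}. Let $\cG_s$ be generated by the empirical laws of $Z_u$, $u\le s$, and possibly by $\cW$ and a label-free mass path up to time $s$. By Lemma \ref{relabel}, $Z_s$ is exchangeable given $\cG_s$. Averaging over permutations and using Lemma \ref{pop}(a) gives
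\begin{equation}\label{iid}
\text{given $\cG_s$, the array $Z_s$ is an i.i.d.\ sample from its empirical law.}
\end{equation}
We combine this with the usual \emph{projection}. If $N_s-\int_0^sn_u\,du$ is a martingale in the filtration of the noise, then $\E[N_s|\cG_s]-\int_0^s\E[n_u|\cG_u]\,du$ is a $\cG$-martingale.

\section{Nested bounds for the lookdown equations: proof of Theorem \ref{strong}}\label{secstrong}

In case (i) put $\omega_1=\omega$, and in case (ii) put $\omega_1(\delta)=\delta^\beta$. In both cases $F$ has modulus $\omega_1$. We begin with the one-dimensional estimate that replaces Gronwall's inequality.

\begin{lemma}\label{zero}
Let $D$ be a continuous $[0,1]$-valued process on $[0,T]$ with $D_0=0$, and put $\hat\Delta_s=\int_0^s\omega_1(D_u)\,du$. Suppose that $D_s-\int_0^sI_u\,du$ is a martingale, and that
\[0\le I\le K\big(\omega(D)+\hat\Delta\big),\qquad d\langle D\rangle\ge D(1-D-2I)\,ds .\]
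Then $D\equiv0$ almost surely.
\end{lemma}

\begin{proof}
Let $\eps$ be small, put $x=\sqrt\eps$, and choose $y_0\le\eps$ with $\omega(y_0)=\eps$. Let $S$ be the first time at which $D=x$, $\hat\Delta=\eps$ or $s=T$. Before $S$ we have $d\langle D\rangle\ge\frac12D\,ds$. On $[0,x]$ define
\[\Omega(y)=\int_0^y\frac{\omega_1(u)}u\,du,\qquad B(y)=\exp\Big(4K\int_{y\vee y_0}^x\frac{\omega(u)}u\,du\Big),\qquad H(y)=\int_0^y\big(\Omega(x)B(u)-\Omega(u)\big)du,\]
and put $Q_\eps=\Omega(x)B(0)$. The function $H$ is nondecreasing and concave, $H'$ is absolutely continuous, and
\[yH''(y)=-4K\omega(y)\,\Omega(x)B(y)\ind_{\{y>y_0\}}-\omega_1(y).\]
By the It\^o--Tanaka and occupation formulas, the drift of $H(D)$ before $S$ is at most
\[K(\omega(D)+\eps)\,\Omega(x)B(D)+\tfrac14DH''(D)\le2K\eps Q_\eps-\tfrac14\omega_1(D).\]
Hence $\E H(D_S)+\frac14\E\hat\Delta_S\le2KT\eps Q_\eps$. Since $B\ge1$, we have $H(x)\ge\int_0^x\omega_1(u)\,du\ge\eps/2$. Therefore
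\[\PP\Big(\sup_{s\le T}D_s\ge\sqrt\eps\Big)\le\PP(D_S=x)+\PP(\hat\Delta_S=\eps)\le12KTQ_\eps .\]

It remains to show that $Q_\eps\to0$. In case (i), $B(0)$ stays bounded and $\Omega(x)\to0$. In case (ii), fix $c\in(0,1)$ with $4Kc<\beta/2$. For small $\eps$ we have $\omega(u)\le c/\log(1/u)$ on $(0,x]$, and so $\log(1/y_0)\le1/\eps$. It follows that $B(0)\le(\log(1/y_0))^{4Kc}\le\eps^{-4Kc}$. Thus $Q_\eps\le\beta^{-1}\eps^{\beta/2-4Kc}\to0$.
\end{proof}

\noindent\textbf{Step 1, Truncation.}
Fix $M$ and $T$. Replace $\zeta$ by $\bar\zeta=(\zeta\vee M^{-1})\wedge M$ in (U1), in the thresholds, and in the integral in \eqref{sys}. Choose $C$ that bounds all thresholds and $|\bar\zeta F|$. From now on we consider only atoms with time at most $T$ and height at most $C$.

Let $\zeta^0_s=v_0e^{\cW_s-s/2}$. Let $\mathfrak F_0$ be the set of all pairs $(\cA,\zeta)$ with $|\log(\zeta_s/\zeta^0_s)|\le Cs$. The right-hand sides of \eqref{sys} define a non-anticipating map $\Psi:\mathfrak F_0\to\mathfrak F_0$, whose fixed points are the solutions of the truncated system. The sets $\mathfrak F_k=\Psi^k(\mathfrak F_0)$ decrease. They contain the Picard iterates $(\cA^k,\zeta^k)=\Psi^k(\emptyset,\zeta^0)$, whose thresholds we denote by $\Theta^k$.

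\medskip
\noindent\textbf{Step 2, Comparison of two pairs.}
A set $U$ of atoms is \emph{closed} if it contains every atom that has a predecessor in $U$. A line is \emph{$U$-tainted} if it carries an atom of $U$. Let $D_s(U)$ be the Lebesgue measure of the $U$-tainted seeds at time $s$. For a nondecreasing function $\Delta$, call two pairs \emph{$(U,\Delta)$-close} if their active sets agree outside $U$ and $|\log(\zeta_s/\zeta'_s)|\le\Delta_s$ for all $s$.

Suppose that $U$ is closed and that two pairs are $(U,\Delta)$-close. An untainted line has the same selective lineage and the same type under both pairs. The distance between two untainted lines at time $s$ differs by at most $2\int_0^s|\bar\zeta-\bar\zeta'|\le2TM\Delta_s$. Apply Definition \ref{defmod} with $J$ the set of untainted seeds and levels. For a constant $K$ depending only on $M$, $T$ and the model, we get
\begin{align}
|\Theta(\gamma)-\Theta'(\gamma)|&\le K\big(\omega(D_s(U))+\Delta_s\big)\quad\text{if $\gamma$ has time $s$ and no predecessor in $U$},\label{c1}\\
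|\bar\zeta_sF(\bar\zeta_s,P_s)-\bar\zeta'_sF(\bar\zeta'_s,P'_s)|&\le K\big(\omega_1(D_s(U))+\Delta_s\big).\label{c2}
\end{align}

\noindent\textbf{Step 3, The bounds.}
Let $U_0$ be the set of all atoms, and let $\Delta^0_s=2Cs$. Given $U_k$ and $\Delta^k$, put $D^k=D(U_k)$. Let $V_k$ be the set of points $\gamma=(s,j,z,w,\cdot)$ that have a predecessor in $U_k$ or satisfy
\begin{equation}\label{window}
|z-\Theta^k(\gamma)|\le K\big(\omega(D^k_s)+\Delta^k_s\big).
\end{equation}
Define
\[U_{k+1}=U_k\cap V_k,\qquad\Delta^{k+1}_s=\Delta^k_s\wedge K\int_0^s\big(\omega_1(D^k_u)+\Delta^k_u\big)du .\]
The sets $V_k$ are predictable, and all these objects are label-free. Each $U_k$ is closed: an atom with a predecessor in $U_{k+1}\subset U_k$ lies in $V_k$ by definition, and in $U_k$ by induction. We claim that
\begin{equation}\label{diam}
\text{any two elements of $\mathfrak F_k$ are $(U_k,\Delta^k)$-close.}
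\end{equation}
This is clear for $k=0$. Assume it for $k$, and compare an element of $\mathfrak F_k$ with $(\cA^k,\zeta^k)$. By \eqref{c1} and \eqref{window}, their images under $\Psi$ agree on all atoms outside $V_k$. By \eqref{c2}, the logarithms of the masses of any two images differ by at most $K\int_0^s(\omega_1(D^k)+\Delta^k)$. Together with $\mathfrak F_{k+1}\subset\mathfrak F_k$, this gives \eqref{diam} for $k+1$.

\medskip
\noindent\textbf{Step 4, The bounds collapse.}
Put $U=\bigcap_kU_k$, $D=D(U)$ and $\Delta=\inf_k\Delta^k$. A line with finitely many atoms is $U$-tainted if and only if it is $U_k$-tainted for all $k$. Hence $D^k_s\downarrow D_s$. It follows that $\Delta_s\le K\int_0^s(\omega_1(D)+\Delta)$. By Gronwall's inequality, $\Delta\le Ke^{KT}\hat\Delta$, with $\hat\Delta$ as in Lemma \ref{zero}.

Consider a point of $\bigcap_kV_k$ whose own line is not $U$-tainted. Either its parent line is $U$-tainted, or \eqref{window} holds for all large $k$ (we ignore discarded seeds). By Fatou's lemma, atoms of $U$ therefore arrive on an untainted level with intensity at most
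\begin{equation}\label{int}
3CD_s+6K\big(\omega(D_s)+\Delta_s\big)\le K'\big(\omega(D_s)+\hat\Delta_s\big).
\end{equation}

Let $Z_s(j)\in\{0,1\}$ indicate whether the neutral line of level $j$ has met an atom of $U$ up to and including time $s$. By Lemma \ref{pop}, $D_s$ is the density of $\{j:Z_s(j)=1\}$, and $D$ is continuous with $D_0=0$. Let $\cG$ be the filtration of $D$. By \eqref{iid}, given $\cG_s$ the variables $Z_s(j)$ are i.i.d.\ Bernoulli$(D_s)$.

Level $1$ is not affected by $\cL$. Projecting $Z(1)$ thus shows that $D-\int I\,ds$ is a $\cG$-martingale, where $I\ge0$ is bounded by \eqref{int}. The product $Z(1)Z(2)$ changes by $Z(1)-Z(1)Z(2)$ at the points of $\cL_{12}$, and it can only increase at atoms. Projecting it shows that $D^2$ has drift at least $D(1-D)$. Comparison with It\^o's formula gives $d\langle D\rangle\ge D(1-D-2I)\,ds$.

By Lemma \ref{zero}, $D\equiv0$, and hence $\Delta\equiv0$. By \eqref{int}, a.s.\ no atom of $U$ has an untainted own line. But if $U$ were nonempty, the earliest atom of $U$ on a tainted line would be such an atom. So $U=\emptyset$ almost surely.

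\medskip
\noindent\textbf{Step 5, Existence and uniqueness.}
By \eqref{diam} and Step 4, the status of each atom in $\cA^k$ is eventually constant, and $\zeta^k$ converges uniformly. The limit $(\cA,\zeta)$ is adapted and label-free, and it is $(U_k,\Delta^k)$-close to $(\cA^k,\zeta^k)$. By \eqref{c2}, it satisfies the mass equation. Each atom has no predecessor in $U_k$ for large $k$, so \eqref{c1} gives $\Theta^k(\gamma)\to\Theta(\gamma)$. The limit threshold is predictable and does not depend on $z$. Hence a.s.\ $z\ne\Theta(\gamma)$ for all atoms, and the first equation in \eqref{sys} follows.

Now take any solution of the truncated system on $[0,T']$, where $T'\le T$. Extend it to an element of $\mathfrak F_0$ and apply $\Psi^k$. The result lies in $\mathfrak F_k$ and is unchanged on $[0,T']$. By \eqref{diam}, the solution coincides with $(\cA,\zeta)$ on $[0,T']$.

Finally, let $M$ and $T$ run through $\N$. By uniqueness, the truncated solutions are consistent up to the times $\sigma_M$, and they define a solution on $[0,\sigma)$. Any solution on a compact interval has its mass in $(1/M,M)$ for some $M$, so it solves a truncated system. The path properties follow from Lemma \ref{pop}. \hfill$\Box$

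\section{The symmetrized genealogy: proof of Theorem \ref{mp}}\label{secmp}

\noindent\textbf{Step 1, Projection of the lookdown.}
Assume the hypotheses of Theorem \ref{strong}. Apply It\^o's formula to $\zeta_s^n\varphi(X_s)$ in the truncated system, where $\varphi$ is evaluated on the first $n$ levels. Project on the filtration of $(\zeta,Y)$. By \eqref{iid} and Lemma \ref{pop}(a), the first $n$ levels may be replaced by an i.i.d.\ sample from $P_s$. Before $\sigma_M$, with $v=\zeta_s$, the projected drift is $v^n$ times the sum of the following terms:
\begin{align*}
\text{mass:}&\quad\big(nvF+\tbinom n2\big)\langle\varphi\rangle,\\
\text{(U1) and (U4):}&\quad v\Big\langle2\sum_{i<j}\partial_{ij}\varphi+a\sum_i(\ell_i\varphi-\varphi)\Big\rangle,\\
\text{(U2):}&\quad\sum_{i<j}\langle\varphi^{j\leftarrow i}\rangle-\tbinom n2\langle\varphi\rangle,\\
\text{(U3):}&\quad v\sum_i\big\langle(b-d)(v,P_s,x_i)\,\varphi\big\rangle-nvF\langle\varphi\rangle .
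\end{align*}
The total is $v\,\bA\Phi$. Stopping at $\sigma_M$ and changing time gives a solution of the martingale problem.

\medskip
\noindent\textbf{Step 2, The neutral case.}
Let $\bA_0$ be the operator for $b=d=0$. Step 1 gives a solution from every starting point, and its law is measurable in that point. Letting $M\to\infty$, we obtain an unstopped solution, which we send to a cemetery with $\Phi=\bA_0\Phi=0$ when its mass hits $0$. A solution up to a stopping time $\tau\le\tau_M$ can be continued by this process. It therefore suffices to prove uniqueness for the unstopped problem, understood as a local martingale problem.

Taking $\varphi=1$ and $n=1,2$ shows that $\xi$ is a critical Feller diffusion. So all the local martingales are martingales, and $\xi_t$ has a finite exponential moment. Define measures $\nu^n_t$ by $\nu^n_t(\varphi)=\E\Phi(\xi_t,\hat Y_t)$. They satisfy a linear equation in which the term $\langle\varphi^{j\leftarrow i}\rangle$ involves only $\nu^{n-1}$.

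Suppose that two solutions have the same $\nu^{n-1}$, and let $\tilde\nu$ be the difference of their measures $\nu^n$. Test $\tilde\nu_u$ against $\varphi$ with all distances shifted by $2(t-u)$. This removes the derivative term and gives $\|\tilde\nu_t\|\le2an\int_0^t\|\tilde\nu_u\|\,du$ in total variation. So $\tilde\nu=0$. By induction on $n$, all moments $\E[\xi_t^n\langle\varphi\rangle]$ are determined.

For fixed $\varphi$ we may increase $n$ by adding dummy individuals. Because of the exponential moment, these moments determine the law of $(\xi_t,\hat Y_t)$. The same argument applies conditionally on the past, so all finite-dimensional distributions are determined.

\medskip
\noindent\textbf{Step 3, Change of measure.}
Put $\nabla\Phi(x)=v^{n-1}\sum_i\langle\varphi\mid x_i=x\rangle$, and extend $\nabla$ linearly. Products of test functions are test functions. Directly from the definition of $\bA$,
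\[\bA(\Phi^2)-2\Phi\,\bA\Phi=v\int(\nabla\Phi)^2dm,\qquad(\bA-\bA_0)\Phi=v\int(b-d)\,\nabla\Phi\,dm .\]
The first identity also holds for $\bA_0$.

Work on path space up to $\tau=\tau_M\wedge T$, under a solution for either $\bA$ or $\bA_0$, and denote its martingales by $N^\Phi$. For an elementary stochastic integral $Z=\sum_i\int H_i\,dN^{\Phi_i}$, put $\dot Z=\sum_iH_i(\bA-\bA_0)\Phi_i$. The two identities and the Cauchy--Schwarz inequality give $\dot Z^2\,dt\le c\,d\langle Z\rangle$, where $c$ depends only on $M$ and the rates.

Thus $Z\mapsto\E\int_0^\tau\dot Z\,dt$ is a bounded linear functional in $L^2$. By the Riesz theorem, it is represented by a continuous martingale $N$ in the closure of these integrals. Testing with predictable multiples of $Z$ gives $d\langle N,Z\rangle=\dot Z\,dt$. Letting $Z\to N$ then gives $d\langle N\rangle\le c\,dt$. In particular, the stochastic exponentials $\mathcal E(\pm N)$ are strictly positive martingales.

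Starting from the neutral law, the density $\mathcal E(N)_\tau$ yields a solution for $\bA$ up to $\tau$, by Girsanov's theorem. For uniqueness, let $\PP_1$ and $\PP_2$ be solutions for $\bA$, and construct $N$ under the solution $\PP=\frac12(\PP_1+\PP_2)$. Since $\PP_i\le2\PP$, the approximating integrals also converge in $L^2(\PP_i)$. So $N$ is a $\PP_i$-martingale with the same brackets. Hence both measures $\mathcal E(-N)_\tau\,\PP_i$ solve the neutral problem up to $\tau$, and they coincide by Step 2. The density is positive, so $\PP_1=\PP_2$ up to $\tau$. The solutions for different $T$ are consistent, and the theorem follows. \hfill$\Box$

\section{Two solutions with the same noise: proof of Theorem \ref{counter}}\label{seccounter}

For a large constant $\Lambda$, put
\[\lambda_k=\exp(10^k\Lambda),\qquad x_k=\lambda_k^{-1/4},\qquad f_n(p)=1+\sum_{k=1}^n10^{-k}\cos(\lambda_kp),\qquad f=\lim_nf_n .\]
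Given a small $\delta$, choose $k$ with $\lambda_k\le\delta^{-1/2}<\lambda_{k+1}$. For $|p-p'|\le\delta$ we then have
\[|f(p)-f(p')|\le\delta^{1/2}+3\cdot10^{-k-1}\le\delta^{1/2}+6\Lambda/\log(1/\delta).\]
So $f$ has the required modulus.

In the model \eqref{soft} the mass is $\zeta_s=e^{\cW_s-s/2}$. For each $f_n$, Theorem \ref{strong} provides a solution $\cA^n$ on $[0,\infty)$. We show that $\cA^n$ and $\cA^{n-1}$ stay apart, uniformly in $n\ge2$.

\medskip
\noindent\textbf{Step 1, Joint frequencies.}
Let $y_{hh'}$ be the frequency of the levels with type $h$ under $\cA^n$ and type $h'$ under $\cA^{n-1}$. Put
\[p=y_{10}+y_{11},\qquad p'=y_{01}+y_{11},\qquad D=y_{01}+y_{10}.\]
Apply \eqref{iid} to the pair of type processes, and project the first two levels on the filtration of $(\cW,y)$. This shows that $y$ is a continuous semimartingale with drift $O(\zeta)$ and Wright--Fisher covariation. That is, for a function $\phi$ on $\{0,1\}^2$, the bracket of $\int\phi\,dy$ grows at rate $\mathrm{Var}_y(\phi)$.

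Let $S$ be the first time at which $D=x_0$, $p\notin(\frac14,\frac34)$, $\zeta\notin(\frac12,2)$ or $s=1$. Before $S$ we have $y_{00},y_{11}\ge\frac15$. A level of type $00$ becomes discordant if it meets a $\mathsf b$-atom whose parent has type $11$ and whose height lies between $\zeta f_n(p)$ and $\zeta f_{n-1}(p')$. A discordant level is overwritten at rate at most $5$. The drift of $D$ before $S$ is therefore at least
\[\tfrac1{50}|f_n(p)-f_{n-1}(p')|-5D .\]
Let $H(x)=-\int_0^x\log(u+x_n)\,du$, so that $0\le H\le1$ on $[0,x_0]$. By It\^o's formula, the drift of $H(D)$ before $S$ is at least
\begin{equation}\label{ent}
\tfrac1{50}\,|f_n(p)-f_{n-1}(p')|\,\log\frac1{D+x_n}-3 .
\end{equation}

\noindent\textbf{Step 2, Choosing the frequency.}
Take a smooth nondecreasing $\psi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $\psi_0=0$, $\psi_n=1$, and $\psi_k=\psi(\cdot/x_k)$ for $0<k<n$. The functions $\chi_k=\psi_k-\psi_{k-1}$, $1\le k\le n$, form a partition of unity. Their $m$-th derivatives are $O(x_k^{-m})$. Here and in Step 3, implied constants are absolute.

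Before $S$, $\chi_k(D)>0$ implies $D\le2x_{k-1}$. It also implies $D\ge x_k$ if $k<n$. The first inequality gives $\log(1/(D+x_n))\ge10^k\Lambda/50$.

Multiply $f_n(p)-f_{n-1}(p')$ by $10^k\cos(\lambda_kp)$ and expand. The terms of index greater than $k$ contribute at most $\frac29$ in absolute value, and $\cos^2(\lambda_kp)$ contributes the constant $\frac12$. Hence
\begin{equation}\label{four}
10^k|f_n(p)-f_{n-1}(p')|\ge\tfrac14+\sum_{(l,l')}c_{l,l'}\cos(lp+l'p'),\qquad\sum|c_{l,l'}|\le10^k .
\end{equation}
The pairs $(l,l')$ that occur are $(2\lambda_k,0)$, the pairs $(\lambda_k\pm\lambda_j,0)$ and $(\lambda_k,\pm\lambda_j)$ with $j<k$, and, only if $k<n$, the pairs $(\lambda_k,\pm\lambda_k)$.

\medskip
\noindent\textbf{Step 3, The oscillating terms average out.}
Fix one of these pairs, and let $V(y)=\mathrm{Var}_y(lh+l'h')$ be the bracket density of $lp+l'p'$. Either $l+l'\ge\lambda_k/2$, and then $V\ge y_{00}y_{11}\lambda_k^2/4$. Or $(l,l')=(\lambda_k,-\lambda_k)$ with $k<n$, and then $V\ge y_{00}D\lambda_k^2$. In both cases, before $S$,
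\[V\ge\lambda_k^2x_k/100\qquad\text{on the support of }\chi_k(D).\]
The first two derivatives of $V$ are $O(\lambda_k^2)$. So the derivatives of $Q(y)=2\chi_k(D)/V(y)$ of order $m\le2$ are $O(\lambda_k^{-2}x_k^{-1-m})$. By It\^o's formula, $Q(y)\cos(lp+l'p')$ has drift
\[-\chi_k(D)\cos(lp+l'p')+O\big(\lambda_k^{-1}x_k^{-2}+\lambda_k^{-2}x_k^{-3}\big).\]
Since $x_k=\lambda_k^{-1/4}$ and $S\le1$, we conclude that
\[\E\int_0^S\chi_k(D)\cos(lp+l'p')\,ds=O(\lambda_k^{-1/2}).\]
Insert the partition of unity and \eqref{four} into \eqref{ent}. This gives
\[1\ge\E H(D_S)\ge(10^{-4}\Lambda-3)\,\E S-O\Big(\Lambda\sum_{k\ge1}10^k\lambda_k^{-1/2}\Big).\]
Thus $\E S\to0$ as $\Lambda\to\infty$, uniformly in $n$.

Before $S$, the drifts and bracket densities of $p$ and $\zeta$ are bounded by absolute constants. So there is $\eps\in(0,1)$, independent of $n$ and $\Lambda$, such that with probability at least $\frac34$ neither of them causes the stopping before time $\eps$. Fix $\Lambda$ so large that $\PP(S\ge\eps)\le\frac14$. Then
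\begin{equation}\label{sep}
\PP\Big(\sup_{s\le1}D_s\ge x_0\Big)\ge\tfrac12\qquad\text{for all }n\ge2.
\end{equation}

\noindent\textbf{Step 4, Passage to the limit.}
Index the atoms by their level, the integer part of their height, and their order in time. Active sets then become points of a compact product space. They are always subsets of $\{z\le2\zeta_s\}$, and we intersect every point of the product space with this set.

The laws of $(\text{noise},\cA^n,\cA^{n-1})$ have a fixed first marginal. By \cite{JM}, a subsequence therefore converges stably to the law of some $(\text{noise},\cA,\cA')$. This means that expectations converge for all bounded measurable functions that are continuous in the last two arguments. In particular, the increments of the noise after time $s$ remain independent of the noise and the active sets up to time $s$. This provides the filtration.

For fixed noise, the threshold $\Theta(\gamma)$ computed with $f$ is continuous in the active set, by Lemmas \ref{neutral}(c) and \ref{pop}(c). It differs from the threshold computed with $f_n$ by at most $\zeta_s\|f-f_n\|_\infty$. For each index of an atom, test against
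\[\ind_{\{\gamma\in\cA\}}\big((z-\Theta(\gamma))^+\wedge1\big)\qquad\text{and}\qquad\ind_{\{\gamma\notin\cA\}}\big((\Theta(\gamma)-z)^+\wedge1\big).\]
In the limit, a.s.\ $\gamma\in\cA$ if $z<\Theta(\gamma)$, and $\gamma\notin\cA$ if $z>\Theta(\gamma)$. Equality has probability zero, because $\Theta$ is predictable and does not depend on $z$. So $\cA$ solves \eqref{sys} for $f$, and so does $\cA'$.

By Lemma \ref{pop}(c), the event in \eqref{sep} is closed in the pair of active sets. Hence \eqref{sep} also holds for $(\cA,\cA')$. Finally, suppose that the two frequency processes agree on $[0,1]$. Induction on the number of iterated predecessors then shows that $\cA=\cA'$ on $[0,1]$, so that $D$ vanishes there. The frequency processes therefore differ with probability at least $\frac12$. \hfill$\Box$

\section{Outlook}

For H\"older continuous mean growth rates, Theorems \ref{strong} and \ref{counter} place the threshold between $o(1/\log(1/\delta))$ and $O(1/\log(1/\delta))$. If the mean growth rate is as rough as the individual rates, a narrow range remains undecided: moduli that are $o(1/\log(1/\delta))$ but not Dini, such as $1/(\log(1/\delta)\log\log(1/\delta))$. In that range a discrepancy in the types may be amplified through the population size. We also do not treat type-dependent branching variances as in \cite{KW}, for which the noise $\cL$ would have to depend on the solution.

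\end{document}
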